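\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
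\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Holomorphic forms via tilings]{Holomorphic forms on orthogonal modular varieties via tilings of an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Horinaga and Ma on holomorphic
differential forms of non-top degree on the modular varieties of even lattices
of signature $(2,n)$ and determinant $-2$. As in their proof, the forms come from
Arthur's multiplicity formula. For $n\geq 43$, a single parameter made of
elliptic cusp forms replaces all their constructions in even degree.
It also lowers the bound on the even degrees to about $3n/4$, which we show to be
optimal up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Holomorphic differential forms of non-top degree have been known on Siegel modular
varieties since the work of Freitag \cite{Fr}. On orthogonal modular varieties of
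dimension $n$ they vanish in degrees $0<k<n/2$ (\cite{Ma1} Chapter 9), and the first
examples were found only recently, by Horinaga and Ma \cite{HM}. Their proof applies
Arthur's multiplicity formula to thirteen families of $A$-parameters and seven further
individual ones. In this paper we obtain a stronger result from three constructions,
supplemented by seven cases of dimension at most $41$.

Let $n\equiv 1,3 \bmod 8$ with $n\geq 9$, and let $L$ be the lattice of signature
$(2,n)$ given by
\[
L=
\begin{cases}
2U\oplus mE_8\oplus E_7 & n\equiv 1 \bmod 8,\\
2U\oplus mE_8\oplus A_1 & n\equiv 3 \bmod 8,
\end{cases}
\]
with $U$ the hyperbolic plane and with negative-definite root lattices.
We write $\D$ for its Hermitian symmetric domain, ${\rm O}^+(L)$ for the group of
isometries of $L$ preserving $\D$, and $\F_n={\rm O}^+(L)\backslash\D$.

\begin{theorem}\label{thm: main}
Let $n/2<k<n$. A smooth projective model of $\F_n$ carries a nonzero holomorphic
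$k$-form in each of the following cases:

(i) $n\geq 33$ and $k\equiv 1 \bmod 4$;

(ii) $n\geq 33$, $k\equiv 3 \bmod 4$ and $k\geq (3n+3)/4$;

(iii) $n\geq 33$, $k$ is even, $k\geq (3n+15)/4$ and $k\neq 36$;

(iv) $n=25$ and $k=17,22$, or $n=27$ and $k=17,23,25,26$.
\end{theorem}

\renewcommand{\arraystretch}{1.2}
\begin{table}[ht]
\centering
\caption{The ranges of $k<n$ in \cite{HM}}\label{table: HM}
\begin{tabular}{c|c|c|c}
$k$ & $n \bmod 8$ & bound on $k$ & bound on $n$\\
\hline
$1 \bmod 4$ & $1,3$ & $k>n/2$ & $n\geq 33$\\
$3 \bmod 4$ & $1,3$ & $k\geq (3n+25)/4$ & $n\geq 33$\\
$6 \bmod 8$ & $1,3$ & $k\geq (4n+4)/5$ & $n\geq 25$\\
$0 \bmod 8$ & $1,3$ & $k> (6n+8)/7$ & $n\geq 33$\\
$4 \bmod 8$ & $1,3$ & $k\geq (6n+18)/7$ & $n\geq 57$\\
$2 \bmod 8$ & $1$ & $k\geq (4n+24)/5$ & $n\geq 65$\\
$2 \bmod 8$ & $3$ & $k\geq (8n+12)/9$ & $n\geq 27$
\end{tabular}
\end{table}

Theorem 1.1 of \cite{HM} consists of the ranges in Table \ref{table: HM}, the pairs
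in (iv), and the degrees
\begin{equation}\label{eqn: HM small}
\begin{aligned}
k&=17,21,25,27,29,30,31,32 &&\text{for } n=33,\\
k&=21,25,27,29,30,31,33,34 &&\text{for } n=35.
\end{aligned}
\end{equation}
Theorem \ref{thm: main} contains all of these (Remark \ref{rmk: comparison}).
It is also close to optimal, because a degree $0<k<(3n+3)/4$ can occur only if
$k\equiv 1\bmod 4$ (Proposition \ref{prop: converse}). For each $n\geq 49$,
at most two degrees $k<n$ remain undecided.

Let us describe the proof. Put $d=n+1-k$. An $A$-parameter of level one with the
infinitesimal character of the trivial representation tiles the interval $[0,n+1]$
by subintervals centered at the weights of its constituents. It produces a $k$-form
when the last tile is $[k-d,k+d]$ and each summand satisfies a sign condition.
The easiest way to fill a gap is with tiles of length $2$, one elliptic cusp form for
each. If the parameter has a constituent of odd rank, such a tile satisfies its sign
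condition exactly when the number of even weights to its right is even.
For odd $k$ we can avoid even weights altogether. For even $k$, the weight $k$ itself
obstructs the filling. Our remedy is to put a second even weight, that of a symmetric
square, directly below the last tile, and to take the last tile from a tensor product
of two elliptic cusp forms. Only one gap remains, and it can be filled in the easy way.
This is the parameter \eqref{eqn: even}.

The strategy of using the multiplicity formula, and the criterion of
Proposition \ref{prop: criterion} in a different form, are due to Horinaga and Ma.
The multiplicity formula had earlier been applied to ball quotients in \cite{HMY},
and it has since been used for scalar-valued forms on even unimodular lattices in
\cite{MS}. The first line of \eqref{eqn: one}, the parameter $\Delta_{3d,d}[d]$, the
parameter for $(n,k)=(27,23)$, and the first two rows of Table \ref{table: small}
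already appear in \cite{HM}. We verify them again, and no result of \cite{HM} is used.
Our notation for cusp forms and the calculus of root numbers are those of
Chenevier--Renard \cite{CR} and Chenevier--Lannes \cite{CL}, whose lists of parameters
for definite lattices also contain fillings by elliptic cusp forms.
What is new here is the parameter \eqref{eqn: even}, the systematic use of such
fillings, and the converse.

Like the result of \cite{HM}, ours rests on Arthur's classification
(\cite{Ar}, \cite{AGI+}), and hence on the twisted weighted fundamental lemma.
A proof of the latter is given in the recent preprint \cite{HD}.

In \S \ref{sec: forms} we pass from representations to differential forms.
In \S \ref{sec: AMF} we state the multiplicity formula in terms of tilings.
The tilings are constructed in \S \ref{sec: construction}, which ends with the converse.
Throughout, we write
\[
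d=n+1-k,\qquad N=(n+1)/2 .
\]
Thus $d\equiv k \bmod 2$, and the range $n/2<k<n$ is $2\leq d\leq k$. The lower bounds
in (ii) and (iii) become $k\geq 3d$ and $k\geq 3d+12$.

\section{Holomorphic differential forms and cohomological representations}\label{sec: forms}

In this section we identify the representations that give holomorphic forms.
Let $G=\SO(L)$. Since $L$ is even of odd rank and determinant $-2$, this group is
reductive over $\Z$ (\cite{CL} \S 2.1 and Appendix B). Hence it is split over every
$\Q_p$, with $G(\Z_p)$ hyperspecial. We put
\[
\HH=L^2\bigl(G(\Q)\backslash G(\A)/G(\widehat{\Z})\bigr).
\]

Choose an orthogonal decomposition
\begin{equation}\label{eqn: planes}
L\otimes\R=P_0\oplus P_1\oplus\cdots\oplus P_N
\end{equation}
into a negative line $P_0$, negative planes $P_1,\dots,P_{N-1}$ and a positive plane
$P_N$. Let $K$ be the stabilizer of $P_N$ in the identity component $G(\R)^+$, and let
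$\fg=\mathfrak{k}\oplus\fp_+\oplus\fp_-$ be the usual decomposition of the complexified
Lie algebra. Let $x_1,\dots,x_N$ be the standard characters of the torus
$T=\prod_{j\geq 1}\SO(P_j)$, ordered by $x_N>\cdots>x_1>0$. The sum of the positive
roots is
\[
2\rho=\sum_{j=1}^N(2j-1)x_j .
\]
Every standard parabolic subalgebra $\fq=\fl\oplus\fu$ is stable under the Cartan
involution. We denote by $A_\fq$ the unitary representation of $G(\R)^+$ attached to it
in \cite{VZ}. It has infinitesimal character $\rho$.

\begin{proposition}\label{prop: forms}
Let $n/2<k<n$. Suppose that $\fl$ has a factor $\mathfrak{gl}_d$ on the coordinates
$x_{N-d+1},\dots,x_N$, and that $A_\fq$ embeds in $\HH$. Then a smooth projective model
$X$ of $\F_n$ carries a nonzero holomorphic $k$-form.
\end{proposition}

\begin{proof}
Let $\Gamma=G(\Z)\cap G(\R)^+$. The lattice $L$ is alone in its genus
(\cite{Ni} Corollary 1.13.3), the isometry $-1$ has determinant $-1$, and negating one
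summand $U$ gives an element of $G(\Z)$ outside $G(\R)^+$. Therefore
$\HH=L^2(\Gamma\backslash G(\R)^+)$ and $\F_n=\Gamma\backslash\D$.

The positive noncompact roots are $x_N$ and $x_N\pm x_j$ for $j<N$. With a suitable
orientation of $P_N$, these are the $n$ roots of $\fp_+$. Exactly $d-1$ of them belong
to $\fl$. So $\dim(\fu\cap\fp_+)=k$ and $\fu\cap\fp_-=0$, and hence
${\rm Hom}_K(\wedge^k\fp_+,A_\fq)\neq 0$ by \cite{VZ} Proposition 6.19.
Through $A_\fq\subset\HH$, this gives a nonzero $\Gamma$-invariant $(k,0)$-form
$\omega$ on $\D$. The $(\fg,K)$-complex of a unitary representation on which the
Casimir element vanishes has zero differential (\cite{BW} II.3.1).
Thus $\omega$ is closed, and in particular holomorphic.

Take a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. By Pommerening's
theorem \cite{Po}, holomorphic forms of degree $<n$ on $\Gamma'\backslash\D$ extend to
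a smooth projective compactification $X'$. The trace of $\omega$ under
$X'\dashrightarrow X$ is a holomorphic form on $X$. It is nonzero because $\omega$ is
$\Gamma/\Gamma'$-invariant.
\end{proof}

\section{Arthur multiplicity formula}\label{sec: AMF}

\subsection{A-parameters as tilings}

For an integer $w>0$, let $I_w$ be the representation of the real Weil group induced
from the character $(z/|z|)^w$ of $\C^\times$. We consider self-dual cuspidal
automorphic representations $\pi$ of ${\rm PGL}_m(\A)$, unramified at every prime,
whose archimedean $L$-parameter is
\[
\bigoplus_{w\in W(\pi)}I_w \qquad
\text{(plus a character of order $\leq 2$ if $m$ is odd).}
\]
Here $W(\pi)$ is a set of $[m/2]$ positive integers, the \textit{weights} of $\pi$,
and $m$ is the \textit{rank}. We require that either all weights are even, or $m$ is
even and all weights are odd, and we call $\pi$ \textit{even} or \textit{odd}
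accordingly. The even $\pi$ are orthogonal and the odd ones are symplectic
(\cite{CR} \S 1.7). The trivial representation $\one$ of rank $1$ is even.

\begin{definition}
A \textit{block} is a symbol $\beta=\pi[e]$, where the \textit{radius} $e$ is a positive
integer of the same parity as $\pi$. Its \textit{tiles} are the intervals $[w-e,w+e]$
for $w\in W(\pi)$, together with $[0,e]$ if $\pi$ has odd rank.
A \textit{tiling} is a formal sum $\psi$ of blocks whose tiles have disjoint interiors
and union $[0,n+1]$. It has \textit{degree} $k$ if its largest weight is $k$.
The last tile is then $[k-d,k+d]$, and we call its block the \textit{top block}.
\end{definition}

The tilings are exactly the everywhere unramified discrete global $A$-parameters of $G$
with infinitesimal character $\rho$ (see \cite{CL} \S 8.2). Indeed, the positive
eigenvalues of the infinitesimal character of a block are the halves of the odd integers
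in its tiles.

Let $\widehat{T}\subset\Sp_{n+1}(\C)$ be the torus dual to $T$, and let
$z_j\in\widehat{T}$ have $j$-th coordinate $-1$ and all other coordinates $1$.
The component group of $\psi$ is generated by one element for each block $\beta$, namely
\[
z_\beta=\prod_{2j-1\text{ in a tile of }\beta}z_j .
\]
Arthur's character of this group is given by (\cite{CL} \S 8.3.5)
\begin{equation}\label{eqn: Arthur character}
\vep_\psi(z_{\pi[e]})=\prod_{\pi'[e']\neq\pi[e]}\vep(\pi\times\pi')^{\min(e,e')},
\end{equation}
where $\pi'[e']$ runs over the other blocks and $\vep(\pi\times\pi')=\pm1$ is the
Rankin--Selberg root number.

\subsection{The multiplicity formula}\label{ssec: AMF}

The archimedean component of a tiling $\psi$ has an Adams--Johnson packet \cite{AJ}
of representations $\sigma$ of $G(\R)$. Each $\sigma$ comes with a character
$\eta_\sigma$ of the component group.

\begin{theorem}[\cite{Ar}, \cite{Ta2}]\label{thm: AMF}
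Let $\sigma$ belong to the Adams--Johnson packet of a tiling $\psi$. If
$\eta_\sigma(z_\beta)=\vep_\psi(z_\beta)$ for every block $\beta$, then $\sigma$ embeds
in $\HH$. Every irreducible subrepresentation of $\HH$ with infinitesimal character
$\rho$ arises in this way.
\end{theorem}

This is the level one case of \cite{Ta2} Theorem 4.0.1, which applies because $G$ is
split at all primes and $G(\R)$ has discrete series. The primes impose no further
condition: a local packet has an unramified member exactly when its parameter is
unramified, and this member has trivial character (\cite{Ta1} Lemma 4.1.1).

The packet is described explicitly in \cite{CR} Appendix A and \cite{Ta2} \S 3.2.
Let $\fq(\psi)$ be the standard parabolic subalgebra whose Levi part has a factor
$\mathfrak{gl}_e$ for each tile $[w-e,w+e]$, and a factor $\mathfrak{so}_{e+1}$ for the
tile $[0,e]$ of a block of odd rank. Each factor uses the coordinates $x_j$ for which
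$2j-1$ lies in its tile. The members of the packet are cohomologically induced from
$\fq(\psi)$, with the positive plane in \eqref{eqn: planes} placed in any of the $N$
positions. Positions in the same tile give the same member.
The character $\eta_\sigma$ is the product of two characters. One is
$\rho^\vee\colon z_j\mapsto(-1)^j$. The other is dual to the involution in $T$ that
negates the positive plane. For our position $N$, the restriction of $\sigma$ to
$G(\R)^+$ therefore contains $A_{\fq(\psi)}$, and $\eta_\sigma$ is the restriction of
\begin{equation}\label{eqn: eta}
z_j\mapsto(-1)^j\quad(j<N),\qquad z_N\mapsto-(-1)^N .
\end{equation}

\section{Construction of A-parameters}\label{sec: construction}

\subsection{Criterion}

For a block $\beta$ of a tiling $\psi$, let $\nu(\beta)$ be the number of integers
congruent to $1 \bmod 4$ in its tiles. We define the \textit{sign} of $\beta$ by
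\[
s(\beta)=(-1)^{\nu(\beta)}\,\vep_\psi(z_\beta).
\]
We call $\psi$ \textit{admissible} if its top block has sign $-1$ and all other blocks
have sign $+1$.

\begin{proposition}\label{prop: criterion}
If there is an admissible tiling of degree $k<n$, then a smooth projective model of
$\F_n$ carries a nonzero holomorphic $k$-form. A tiling is admissible as soon as all
blocks but one are known to have the required sign.
\end{proposition}

\begin{proof}
The index $j$ is odd exactly when $2j-1\equiv 1\bmod 4$. So the character
\eqref{eqn: eta} sends $z_\beta$ to $-(-1)^{\nu(\beta)}$ for the top block, and to
$(-1)^{\nu(\beta)}$ for the others. Admissibility is thus the condition of
Theorem \ref{thm: AMF}, and Proposition \ref{prop: forms} applies.

In the product of all the signs, each factor of \eqref{eqn: Arthur character} occurs
twice. Since $n\equiv 1,3\bmod 8$, the interval $[0,n+1]$ contains an odd number of
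integers congruent to $1\bmod 4$. Hence the product is $-1$, which proves the second
assertion.
\end{proof}

For odd $\pi$ we put $\vep(\pi)=\prod_{w\in W(\pi)}(-1)^{(w+1)/2}$.
All signs in the proof of Theorem \ref{thm: main} will be read off from the following
rules.

\begin{lemma}\label{lem: rules}
Let $\beta=\pi[e]$ be a block of a tiling $\psi$.

(a) If $\pi$ is odd and every even block has radius $<e$, then $s(\beta)=\vep(\pi)$.

(b) Suppose that $\pi$ is odd with a single weight $w$, that every even block has radius
$>e$, and that $\psi$ has a block of odd rank. Then $s(\beta)=(-1)^r$, where $r$ is the
number of even weights of $\psi$ greater than $w$.

(c) If $\pi$ is even of rank $4$, then $s(\beta)=(-1)^r$, where $r$ is the number of
tiles of odd radius $<e$ lying between the two tiles of $\beta$.
\end{lemma}

\begin{proof}
We have $\vep(\pi\times\pi')=1$ when $\pi$ and $\pi'$ have the same parity
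(\cite{Ar} Theorem 1.5.3). So the only pairs that contribute to
\eqref{eqn: Arthur character} consist of an odd block and an even block of larger
radius. In level one, root numbers are archimedean. From $\vep(I_w)=i^{w+1}$ and
$I_w\otimes I_{w'}=I_{w+w'}\oplus I_{|w-w'|}$ we get
$\vep(I_w\otimes I_{w'})=(-1)^{1+\max(w,w')}$. Twisting by a quadratic character does
not change $I_w$. Hence, for $\pi$ odd and $\pi'$ even of rank $m'$,
\begin{equation}\label{eqn: root number}
\vep(\pi\times\pi')=\vep(\pi)^{m'}\,
(-1)^{\#\{(w,w')\in W(\pi)\times W(\pi')\,:\,w<w'\}} .
\end{equation}

If $e$ is odd, the indices $j$ with $2j-1\in[w-e,w+e]$ have sum $e(w+1)/2$.
Thus $(-1)^{\nu(\beta)}=\vep(\pi)$ for an odd block. This gives (a). It also gives (b)
by \eqref{eqn: root number}, since a tiling has at most one block of odd rank.
If $e$ is even, each tile $[w-e,w+e]$ contributes $e/2$ to $\nu(\beta)$.
So $\nu(\beta)$ is even in (c), and \eqref{eqn: root number} gives the result.
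\end{proof}

\subsection{The input}

Besides $\one$, we use the representations in Table \ref{table: input}, where $w>v>1$
are odd. The representation $\Delta_w$ comes from any cuspidal eigenform of weight
$w+1$ for ${\rm SL}_2(\Z)$, so it exists for $w=11$ and for $w\geq 15$. The existence of
the others is discussed in \S \ref{ssec: cusp forms}.

\begin{table}[ht]
\centering
\caption{Cuspidal representations}\label{table: input}
\begin{tabular}{c|c|c|c|c|c}
$\pi$ & $\Delta_w$ & $\Delta_{w,v}$ & $\Sym^2\Delta_w$ & $\Delta_w\otimes\Delta_v$
& $\Lambda^{\ast}\Delta_{w,v}$\\
\hline
rank & $2$ & $4$ & $3$ & $4$ & $5$\\
\hline
weights & $w$ & $w,\ v$ & $2w$ & $w\pm v$ & $w\pm v$
\end{tabular}
\end{table}

For even integers $14\leq a\leq b$, the interval $[a,b]$ is filled by
\[
\varphi(a,b)=\Delta_{a+1}[1]\oplus\Delta_{a+3}[1]\oplus\cdots\oplus\Delta_{b-1}[1].
\]
The terms $\varphi(a,a)$ and $\one[0]$ are understood to be empty.
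In the next three propositions, $(n,k)$ is one of the pairs in Theorem \ref{thm: main}.

\begin{proposition}\label{prop: one}
Let $k\equiv 1\bmod 4$ and put $b=k-d$. Then
\begin{equation}\label{eqn: one}
\Delta_k[d]\ \oplus\
\begin{cases}
\one[b] & b\leq 10,\\
\one[22-b]\oplus\Delta_{11}[b-11] & 12\leq b\leq 20,\\
\one[2]\oplus\Delta_{11}[9]\oplus\varphi(20,b) & b\geq 22
\end{cases}
\end{equation}
is an admissible tiling of degree $k$.
\end{proposition}

\begin{proposition}\label{prop: three}
Let $k\equiv 3\bmod 4$. Put $\ell=0$ if $k=3d$, and otherwise take $\ell\in\{2,4\}$
with $\ell\equiv k-3d\bmod 4$. Then
\begin{equation}\label{eqn: three}
\Delta_{k,\,d+\ell}[d]\oplus\one[\ell]\oplus\varphi(2d+\ell,\,k-d)
\end{equation}
is an admissible tiling of degree $k$. When $d=3$, the last term is to be read as
$\Delta_{11}[3]\oplus\varphi(14,k-3)$.
\end{proposition}

\begin{proposition}\label{prop: even}
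Let $k$ be even. Let $\ell$ be the least positive integer with $\ell\equiv n-1\bmod 4$
and $2d+\ell\geq 14$, and put $c=(k-d-\ell)/2$. Then
\begin{equation}\label{eqn: even}
(\Delta_{k-c}\otimes\Delta_c)[d]\oplus\Sym^2\Delta_c[\ell]
\oplus\varphi(2d+\ell,\,2c-\ell)
\end{equation}
is an admissible tiling of degree $k$, unless $(n,k)$ is one of the seven pairs in
Table \ref{table: small}. For those pairs the table gives such a tiling.
\end{proposition}

\begin{table}[ht]
\centering
\small
\caption{Seven cases with $n\leq 41$}\label{table: small}
\begin{tabular}{c|c|c}
$(n,k)$ & $u$ & tiling\\
\hline
$(25,22),(33,30),(41,38)$ & $11,15,19$ &
$\Sym^2\Delta_u[4]\oplus\Delta_u[u-4]$\\
\hline
$(27,26),(35,34)$ & $11,15$ &
$\Lambda^{\ast}\Delta_{2u-1,5}[2]\oplus\Delta_{2u-1,5}[3]\oplus\Delta_u[u-8]$\\
\hline
$(33,32),(41,40)$ & $15,19$ &
\begin{tabular}{c}
$(\Delta_{u+2}\otimes\Delta_u)[2]\oplus\Delta_{11}[7]$\\
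$\oplus\,\Delta_{u+8}[u-10]\oplus\Delta_{2u-1}[1]$
\end{tabular}
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply Proposition \ref{prop: criterion} to the tilings of
Propositions \ref{prop: one}, \ref{prop: three} and \ref{prop: even}.
\end{proof}

\begin{remark}\label{rmk: comparison}
Let us check that Theorem \ref{thm: main} contains the theorem of \cite{HM}.
This is immediate for odd $k$ and for the lists \eqref{eqn: HM small}.
For $n<33$, Table \ref{table: HM} gives only $(25,22)$ and $(27,26)$, and it never
gives $k=36$. Let $n\geq 33$. The bounds in the last four rows then exceed $(3n+15)/4$.
The third row says that $k\geq 4d$, hence $k\geq 4d+6$ by the congruence on $k$.
This implies $k\geq 3d+12$ if $d\geq 6$. If $d\leq 4$, then $k\geq 30>3d+12$.

We note that $(35,32)$ belongs to the fourth row, but the parameter listed for that row
in \cite{HM} would then require an elliptic cusp form of weight $8$. Here this case is
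covered by \eqref{eqn: even}, which reads
$(\Delta_{21}\otimes\Delta_{11})[4]\oplus\Sym^2\Delta_{11}[6]\oplus\Delta_{15}[1]$.
\end{remark}

\subsection{Cusp forms}\label{ssec: cusp forms}

Let $S_{j,\kappa}$ be the space of Siegel cusp forms of weight
$\Sym^j\otimes\det^\kappa$ for $\Sp_4(\Z)$. For odd $w>v>1$, the number of odd
representations $\Delta_{w,v}$ with weights $w,v$ is $\dim S_{j,\kappa}$, where
\[
j=v-1,\qquad \kappa=(w-v)/2+2
\]
(\cite{CR} \S 1.10). Each of the three even cuspidal representations in
Table \ref{table: input} exists whenever the odd ones in its name do
(\cite{CR} Theorem 1.15). They are the symmetric square \cite{GJ}, the tensor product
\cite{Ra} and the reduced exterior square. The last is needed only for $(27,26)$ and
$(35,34)$.

\begin{lemma}\label{lem: Siegel}
A representation $\Delta_{w,v}$ exists in the following cases:

(a) $v\equiv 1$ and $w\equiv 3 \bmod 4$, with $v\geq 9$ and $w\geq 3v-4$;

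(b) $v=5$, and $w=21+8i$ or $w=31+8i$ with $i\geq 0$.
\end{lemma}

\begin{proof}
Tsushima's dimension formula \cite{Ts}, tabulated in \cite{vdG} \S 25, gives
$S_{j,\kappa}\neq 0$ for
\[
(j,\kappa)=(4,10),\ (4,15),\ (8,8),\ (8,9),\ (8,11),\ (12,7).
\]
View a form of weight $(j,\kappa)$ as a function with values in binary forms of
degree $j$. The product of a nonzero cusp form and a nonzero modular form is then a
nonzero cusp form, and the weights add. Multiplication by the scalar Eisenstein series
of weight $4$ gives (b). Assertion (a) says that $S_{j,\kappa}\neq 0$ when $4\mid j$,
$j\geq 8$ and $\kappa>j$ is odd. For $j=8,12$ this follows by multiplying with the
Eisenstein series of weights $4$ and $6$. Multiplication by the form of weight $(8,8)$
then passes from $j$ to $j+8$.
\end{proof}

\subsection{Proof of the propositions}

In \eqref{eqn: one} and \eqref{eqn: three} there is at most one even block, and it has
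the form $\one[\ell]$. By Lemma \ref{lem: rules} (a) and (b), the odd blocks occurring
there satisfy
\begin{equation}\label{eqn: odd rule}
s(\pi[e])=\vep(\pi)\quad\text{if } e>\ell,\qquad\qquad
s(\Delta_w[e])=1\quad\text{if } e<\ell .
\end{equation}
So $\Delta_{11}[e]$ has sign $+1$ for every $e$. The blocks of $\varphi$ occur only when
$\ell\geq 2$, and they also have sign $+1$. We may leave $\one[\ell]$ unchecked.
Hence such a tiling is admissible provided that its top block $\pi[d]$ satisfies
$\vep(\pi)=-1$ and $d>\ell$.

\begin{proof}[Proof of Proposition \ref{prop: one}]
Since $k\geq 17$, the representation $\Delta_k$ exists, and $\vep(\Delta_k)=-1$.
The other blocks tile $[0,b]$. It remains to see that $d>\ell$.
In the third line of \eqref{eqn: one} we have $\ell=2<d$, as $d$ is odd.
In the first two lines we have $b+2\ell\leq 32$, whereas $b+2d=n+1$.
This settles $n\geq 33$. For $(n,k)=(25,17),(27,17),(27,25)$ we have
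$(d,\ell)=(9,8),(11,6),(3,2)$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: three}]
We have $k\geq 3d$, also for $(n,k)=(27,23)$, and so $\ell\leq k-3d$.
Put $v=d+\ell$. Then $v\equiv k-2d\equiv 1\bmod 4$, which gives
$\vep(\Delta_{k,v})=-1$. The blocks of \eqref{eqn: three} tile
\[
[0,\ell]\cup[\ell,2d+\ell]\cup[2d+\ell,k-d]\cup[k-d,k+d].
\]
We must check that they exist and that $d>\ell$.

If $k=3d$, then $4d=n+1\geq 34$. So $v=d\geq 9$, and Lemma \ref{lem: Siegel} (a) applies.
Let $k>3d$. The number $k-3d=n+1-4d$ is congruent to $6$ or $0 \bmod 8$.
It is therefore at least $6$ if $\ell=2$, and at least $8$ if $\ell=4$.
In both cases $k\geq 3v-4$. If $d\geq 5$, then $d>\ell$, $v\geq 9$ and
$2d+\ell=d+v\geq 14$, so all the blocks exist. If $d=3$, then $\ell=2$ and $v=5$.
Moreover $k=n-2\geq 31$ and $k\equiv 7\bmod 8$, so Lemma \ref{lem: Siegel} (b) applies.
In this case $\Delta_{11}[3]$ supplies the tile $[8,14]$.
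\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: even}]
The numbers $d$ and $\ell$ are even, and $c$ is odd because
$2c=n+1-2d-\ell\equiv 2\bmod 4$. Suppose first that
\begin{equation}\label{eqn: conditions}
c>d+\ell,\qquad c\geq 11,\qquad c\neq 13 .
\end{equation}
Since $k-c=c+d+\ell\geq 15$, all the blocks of \eqref{eqn: even} exist.
The tensor product has weights $k$ and $d+\ell$, so we obtain the tiling
\[
\underbrace{[0,\ell]}_{\Sym^2}\cup
\underbrace{[\ell,2d+\ell]}_{\otimes}\cup
\underbrace{[2d+\ell,2c-\ell]}_{\varphi}\cup
\underbrace{[2c-\ell,k-d]}_{\Sym^2}\cup
\underbrace{[k-d,k+d]}_{\otimes}.
\]
Each block of $\varphi$ has two even weights to its right, namely $2c$ and $k$.
Its sign is $+1$ by Lemma \ref{lem: rules} (b). The number of these blocks is
$c-d-\ell$, which is odd. So the top block has sign $-1$ by Lemma \ref{lem: rules} (c).
Only the symmetric square is unchecked, and the tiling is admissible.

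We now examine \eqref{eqn: conditions} in the range (iii) of Theorem \ref{thm: main}.
If $d\geq 8$, then $\ell\leq 4$ and $2(c-d-\ell)=k-3d-3\ell\geq 0$.
By parity $c>d+\ell\geq 10$. If we had $c=13$, then $d+\ell\leq 12$, and
$n=25+2d+\ell$ would lie between $43$ and $47$. This forces $(n,k)=(43,36)$, which is
excluded.

If $d\leq 6$, then $2d+\ell$ equals $16$ for $n\equiv 1$ and $14$ for
$n\equiv 3 \bmod 8$. For $n\geq 43$ we get $c\geq 15>d+\ell$. For $n=35$ and $d=4,6$
we get $c=11>d+\ell$. The pairs of (iii) that remain, together with the pairs of (iv)
with $k$ even, are those of Table \ref{table: small}.

The blocks in that table exist, by Lemma \ref{lem: Siegel} (b) in the second row.
In the three rows the tiles are consecutive, with endpoints
\begin{gather*}
0,\ 4,\ 2u-4,\ 2u+4;\\
0,\ 2,\ 8,\ 2u-8,\ 2u-4,\ 2u+2,\ 2u+6;\\
0,\ 4,\ 18,\ 2u-2,\ 2u,\ 2u+4.
\end{gather*}
Since $u\equiv 3\bmod 4$, every odd block of radius $>1$ has sign $+1$ by
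Lemma \ref{lem: rules} (a). In the third row the top block has sign $-1$ by
Lemma \ref{lem: rules} (c). In each row only one block is left unchecked.
\end{proof}

\subsection{A converse}

The following result is not needed for Theorem \ref{thm: main}. It explains the
threshold $3n/4$.

\begin{proposition}\label{prop: converse}
Suppose that a smooth projective model of $\F_n$ carries a nonzero holomorphic $k$-form
with $0<k<(3n+3)/4$. Then $k>n/2$ and $k\equiv 1\bmod 4$.
\end{proposition}

\begin{proof}
The form is square-integrable for the invariant metric (\cite{Ma2} Theorem 1.1).
By \cite{BG}, some irreducible $\sigma\subset\HH$ then has $(\fg,K)$-cohomology of type
$(k,0)$. By Theorem \ref{thm: AMF}, $\sigma$ comes from a tiling $\psi$. We have
$\psi\neq\one[n+1]$, because a character has only classes of type $(p,p)$.

The cohomology of $A_\fq$ has types $(r_++p,\,r_-+p)$ with $p\geq 0$, where
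$r_\pm=\dim(\fu\cap\fp_\pm)$ (\cite{VZ} Proposition 6.19). If the positive plane for
$\sigma$ had a position $j$ outside the last tile, then $\fu$ would contain both roots
$x_N\pm x_j$, and both $r_\pm$ would be positive. So we may take its position to be $N$.
It follows that $\psi$ is admissible of degree $k$, and in particular $k\geq d$.
Since $k<3d$, there is no room for a second tile of length $2d$. Thus the top block
$\pi_0[d]$ has the single weight $k$.

If $k$ is odd, then \eqref{eqn: root number} shows that the sign of the top block is a
power of $\vep(\pi_0)=(-1)^{(k+1)/2}$. Hence $k\equiv 1\bmod 4$.

Suppose that $k$ is even. An even representation of even rank has an even number of
weights (\cite{CR} Proposition 1.13). So $\pi_0$ has rank $3$, and then
$k\equiv 2\bmod 4$ (\cite{CR} Proposition 1.14). The other blocks tile $[d,k-d]$, whose
length is less than $d$ and congruent to $2\bmod 4$. They therefore have radius $<d$,
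and the total number of their odd weights is odd. Multiply the signs of these blocks.
The root numbers between two of them cancel. An even block $\beta$ contributes
$(-1)^{\nu(\beta)}=1$. An odd block $\pi[e]$ contributes
$\vep(\pi)\vep(\pi\times\pi_0)=(-1)^{\#W(\pi)}$ by \eqref{eqn: root number}.
The product is $-1$, which contradicts admissibility.
\end{proof}

\end{document}
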